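\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{genspec}[theorem]{Generalized Spectral Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\keywords{primitive matrix; shift equivalence; polynomial matrix;
spectral conjecture}
\subjclass[2020]{Primary 15B48; Secondary 37B10}

\title[SSE to a primitive matrix]{Strong shift equivalence to a
primitive matrix: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Boyle and Schmieding proved that over a dense subring of $\R$, a matrix
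which is shift equivalent to a primitive matrix is also strong shift
equivalent to a primitive matrix. We give a short, self-contained proof
by linear algebra, with no appeal to algebraic K-theory or to the
Submatrix Theorem. In a separate final section, we combine the method
with the Boyle--Handelman theorem on real nonzero spectra to obtain the
Generalized Spectral Conjecture for dense subrings of $\R$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives an elementary proof of a theorem of Boyle and Schmieding
\cite[Theorem 1.1]{BS16}.

\begin{theorem}\label{main}
Let $\rr$ be a dense subring of $\R$, and let $A$ and $B$ be square
matrices over $\rr$ which are shift equivalent over $\rr$. If $A$ is
primitive, then some primitive matrix is strong shift equivalent over
$\rr$ to $B$.
\end{theorem}

All rings contain $1$, and inequalities between matrices are entrywise.
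A square matrix $A\geq 0$ is {\it primitive} if $A^k>0$ for some $k\geq1$,
and hence for all large $k$. Shift equivalence (SE) and strong shift
equivalence (SSE) are recalled in Section \ref{sesect}.

The theorem belongs to the inverse spectral theory of nonnegative
matrices. The {\it nonzero spectrum} of a matrix is the list of its
nonzero eigenvalues, with multiplicity. If $B$ has the nonzero spectrum
of a primitive matrix, then
\begin{itemize}
\item[(P)] $B$ has a simple positive eigenvalue which exceeds the modulus
of each other eigenvalue;
\item[(T)] for all $j,k\geq 1$ we have $\tr(B^j)\geq 0$, and
$\tr(B^{jk})>0$ whenever $\tr(B^j)>0$.
\end{itemize}
Boyle and Handelman proved the converse.

\begin{theorem}\label{bh}\cite{BH91}
A real square matrix satisfying \textnormal{(P)} and \textnormal{(T)} has
the same nonzero spectrum as some primitive real matrix.
\end{theorem}

Their Spectral Conjecture asks for the same statement with both matrices
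over a given subring of $\R$. (Over $\Z$, the only subring which is not
dense, (T) is replaced by a condition on net traces. That case is a
theorem of Kim, Ormes and Roush \cite{KOR}.) They also made a finer
conjecture \cite{BH91,BH93}, which for dense subrings reads as follows;
see \cite{BS16} for its history.

\begin{genspec}\label{gsc}
Let $B$ be a square matrix over a dense subring $\rr$ of $\R$, satisfying
\textnormal{(P)} and \textnormal{(T)}. Then $B$ is SE over $\rr$ (weak
form), and even SSE over $\rr$ (strong form), to a primitive matrix.
\end{genspec}

Theorem \ref{main} makes the two forms equivalent, although SE does not
imply SSE over every such ring \cite[Example 3.5]{BS16}.

The proof in \cite{BS16}, which is the only earlier proof we know, draws
on three outside results. Two come from the K-theoretic study
\cite{BS19}: $B$ is SSE to $A\oplus N$ for some nilpotent $N$, and SSE
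over $\rr$ corresponds to elementary equivalence over $\rr[t]$. A
clearing procedure with norm estimates is then applied to $N$. The third
result, the Submatrix Theorem of \cite{BH91}, is used to absorb what is
left of $N$ into a primitive matrix.

We never split off a nilpotent matrix over $\rr$. We move $B$ itself
close to a primitive matrix, and use row operations to push the
difference into high powers of $t$. One explicit bidiagonal similarity
then yields a primitive matrix, and this takes the place of the
Submatrix Theorem. The one fact we need about row operations is proved in
a few lines (Lemma \ref{rowlemma}).

Several ideas are borrowed. Block companion matrices, and the clearing of
one degree at a time by means of a vanishing trace, come from
\cite[Section 3]{BS16}. The density of $\SL(n,\rr)$ in $\SL(n,\R)$ is
used there too; see also the path methods of \cite{BKR}. Lemma
\ref{rowlemma} is a special case of \cite[Theorem 7.2]{BS19}, and our
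direct proof of it is in the spirit of Fuhrmann's polynomial models
\cite{Fuhrmann}. The final similarity is a matrix version of a device in
\cite{KOR}, where a polynomial is divided by suitable factors so as to
control the signs of the resulting power series.

The proof of Theorem \ref{main} is complete at the end of Section
\ref{proofsect}. Section \ref{gscsect} is a supplement, in which the
method is carried further to deduce Conjecture \ref{gsc} from Theorem
\ref{bh}.

\section{Shift equivalence and strong shift equivalence}\label{sesect}

Both relations are due to Williams \cite{Williams}. Let $\rr$ be a
subring of $\R$. {\it Strong shift equivalence over $\rr$} is the
equivalence relation on square matrices generated by $UV\sim VU$, where
$U$ and $V$ are rectangular matrices over $\rr$. Square matrices $A,B$
are {\it shift equivalent over $\rr$} if
\[
AU=UB,\qquad BV=VA,\qquad UV=A^{\ell},\qquad VU=B^{\ell}
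\]
for some $U,V$ over $\rr$ and some $\ell\geq1$. Multiplying the factors
along a chain shows that SSE implies SE.

Matrices similar over $\rr$ are SSE over $\rr$. So are a matrix $M$ and
any {\it zero extension} of it,
\[
\begin{pmatrix}M&X\\0&0\end{pmatrix}
=\begin{pmatrix}I\\0\end{pmatrix}\begin{pmatrix}M&X\end{pmatrix},
\]
as one sees by exchanging the two factors. By iteration, $M$ is SSE over
$\rr$ to $M\oplus Z$ for every strictly upper triangular $Z$ over $\rr$.

We use two standard facts about real matrices. First, a real square
matrix $A$ is similar over $\R$ to $A^{\times}\oplus Z_A$. Here
$A^{\times}$ is invertible and represents $A$ on its eventual range,
while $Z_A$ is a nilpotent Jordan matrix, strictly upper triangular with
entries in $\{0,1\}$. (Either summand may be absent.) If $A,B$ are SE
over $\R$, then $A^{\times}$ and $B^{\times}$ are similar. Indeed, $U$
and $V$ restrict to intertwining maps between the eventual ranges, and
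both composites are invertible there.

Second, if $\rr$ is dense in $\R$, then $\SL(n,\rr)$ is dense in
$\SL(n,\R)$. To see this, write a given element as a product of
elementary matrices $I+ce_ie_j^T$, $i\neq j$, and approximate each $c$
from $\rr$. (The $e_i$ are the standard basis columns.)

The next lemma is our only use of shift equivalence.

\begin{lemma}\label{approx}
Let $\rr$ be a dense subring of $\R$, and let $B$ be a matrix over $\rr$
which is SE over $\R$ to a primitive real matrix $A$. Then there are
matrices $B_1,B_2,\dots$ of a common size, each SSE over $\rr$ to $B$,
which converge to a primitive matrix $A'$ and satisfy
$\det(I-tB_\nu)=\det(I-tA')$. If $A$ is over $\rr$, then so is $A'$.
\end{lemma}

\begin{proof}
Let $B'=B\oplus Z_A\oplus 0$, with a nonempty zero block chosen so that
the size $n$ of $B'$ is $m$ times the size of $A$, for an integer $m$.
Then $B'$ is SSE over $\rr$ to $B$. Over $\R$, the matrix $B'$ is similar
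to $A\oplus Z_B\oplus 0$, and hence, by a diagonal conjugation, to
$A\oplus\epsilon Z_B\oplus 0$ for every $\epsilon>0$. Thus the
$n\times n$ matrix $A\oplus 0$ is a limit of real conjugates of $B'$.

Choose a positive vector in $\rr^m$ with sum $1$, and let $W$ be the
$m\times m$ matrix having this vector in each row. Since $W$ is a
positive idempotent of rank one, $A'=W\otimes A$ is primitive and is
similar over $\R$ to $A\oplus 0$. Therefore
$U_\nu^{-1}B'U_\nu\to A'$ for some invertible real matrices $U_\nu$.

The last row and column of $B'$ vanish, so rescaling the last row of
$U_\nu$ does not change $U_\nu^{-1}B'U_\nu$. We may therefore take
$U_\nu$ in $\SL(n,\R)$, and then by density in $\SL(n,\rr)$. Put
$B_\nu=U_\nu^{-1}B'U_\nu$. The polynomial $\det(I-tB_\nu)$ is independent
of $\nu$, so it equals its limit $\det(I-tA')$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofsect}

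\begin{proof}[Proof of Theorem \ref{main}]
We start with a computation. Let $d\geq2$, and let $D,F_1,\dots,F_d$ be
any $n\times n$ matrices over $\rr$. Define
\begin{equation}\label{recursion}
Q_1=F_1-D,\qquad Q_k=F_k+DQ_{k-1}\quad(2\leq k\leq d),
\end{equation}
and form the block matrices (with blank blocks zero)
\begin{equation}\label{blocks}
M=\begin{pmatrix}
F_1&I&&\\
\vdots&&\ddots&\\
F_{d-1}&&&I\\
F_d&&&0
\end{pmatrix},
\qquad
C=\begin{pmatrix}
Q_1&I&&\\
\vdots&&\ddots&\\
Q_{d-1}&&&I\\
Q_d&&&D
\end{pmatrix}.
\end{equation}
Let $S\in\SL(nd,\rr)$ have blocks $I$ on the diagonal, $-D$ just below
the diagonal, and $0$ elsewhere. Then $MS=SC$. Indeed, each product has
first block column $(F_1-D,F_2,\dots,F_d)$, blocks $I$ just above the
diagonal, blocks $-D$ in the diagonal positions $2,\dots,d-1$, and $0$
elsewhere.

This gives the following criterion.
\begin{itemize}
\item[($*$)] {\it If $D$ and all $Q_k$ are nonnegative, $Q_1$ is
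primitive and $Q_d>0$, then $M$ is similar over $\rr$ to a primitive
matrix.}
\end{itemize}
For in that case $C\geq0$. The identity blocks and the positive block
$Q_d$ make the directed graph of $C$ strongly connected. This graph
contains the graph of $Q_1$, so its cycle lengths have greatest common
divisor $1$, and $C$ is primitive.

Now let $A$ and $B$ be as in the theorem. Take matrices $B_\nu$ and $A'$
from Lemma \ref{approx}, and rename $A'$ as $A$. Fix $K\geq 2$ such that
$A^k>0$ for all $k\geq K$. Proposition \ref{clearing} below provides an
integer $d\geq K$, independent of $\nu$, and for each $\nu$ a matrix $M$
of the form \eqref{blocks} which is SSE over $\rr$ to $B_\nu$, with
\begin{align*}
(F_1,\dots,F_{K-1})&=(A,0,\dots,0)\quad\text{for every }\nu,\\
(F_1,\dots,F_d)&\to(A,0,\dots,0)\quad\text{as }\nu\to\infty .
\end{align*}
Pick $a\in\rr$ with $0<a<1$, and set $D=aA$. By \eqref{recursion}, if
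$k<K$ then $Q_k$ equals the nonnegative matrix $(1-a)a^{k-1}A^k$. If
$K\leq k\leq d$, then $Q_k$ converges to $(1-a)a^{k-1}A^k$, which is
positive. So ($*$) applies for large $\nu$, and $B$ is SSE over $\rr$ to
a primitive matrix.
\end{proof}

It remains to supply Proposition \ref{clearing}. For this we record the
first block column of $M$ as a polynomial matrix.

\begin{definition}
Let $F$ be an $n\times n$ matrix over $\rr[t]$ with $F(0)=I$. Write
$F=I-\sum_{k=1}^dF_kt^k$, where $d\geq1$ and the $F_k$ are over $\rr$.
The {\it companion} $F^\sharp$ is the matrix $M$ of \eqref{blocks}.
\end{definition}

We allow $F_d=0$. Increasing $d$ by one makes a zero extension of
$F^\sharp$, so its SSE class does not depend on $d$. With $d=1$ we have
$(I-tB)^\sharp=B$.

\begin{lemma}\label{rowlemma}
Let $\rr$ be a subring of $\R$, and let $F$ be an $n\times n$ matrix over
$\rr[t]$ with $F(0)=I$. Let $E=I+t^kuv$, where $k\geq1$, and $u$ is a
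column and $v$ a row over $\rr$ with $vu=0$. Then $(EF)^\sharp$ is SSE
over $\rr$ to $F^\sharp$.
\end{lemma}

\begin{proof}
We may assume $u\neq0$. Define an $\rr$-linear map $T_F$ on $\rr[t]^n$ by
\[
T_Fx=\frac{x-F\cdot x(0)}{t}\ .
\]
Because $E(0)=I$, we have $T_{EF}E=ET_F$.

Choose $d\geq 1$ at least as large as the degrees of $F$ and $EF$. Let
$L$ be the free $\rr$-module whose basis consists of the vectors
$t^je_i$ ($0\leq j<d$, $1\leq i\leq n$), ordered by $j$ and then by $i$,
followed by $t^du,\dots,t^{d+k-1}u$. On the span of the $t^je_i$, the
matrix of $T_F$ is $F^\sharp$. Each further basis vector $t^ju$ is sent
to $t^{j-1}u$, which lies in the span of the earlier basis vectors. So
$T_F$ preserves $L$, and its matrix on $L$ arises from $F^\sharp$ by $k$
zero extensions. The same holds for $T_{EF}$ and $(EF)^\sharp$.

For $x\in L$, the polynomial $vx$ has degree less than $d$, since $vu=0$.
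Hence $t^kuvx\in L$, and both $E$ and $E^{-1}=I-t^kuv$ preserve $L$. The
matrices of $T_F$ and $T_{EF}$ on $L$ are therefore similar over $\rr$.
\end{proof}

\begin{proposition}\label{clearing}
Let $A,B_1,B_2,\dots$ be $n\times n$ matrices over a subring $\rr$ of
$\R$, with $B_\nu\to A$ and $\det(I-tB_\nu)=\det(I-tA)$. Then for each
$K\geq1$ there are $n\times n$ matrices $F=F^{(\nu)}$ over $\rr[t]$, with
$F(0)=I$ and with degrees bounded independently of $\nu$, such that
\begin{enumerate}
\item $F^\sharp$ is SSE over $\rr$ to $B_\nu$, and $\det F=\det(I-tA)$;
\item $F\to I-tA$ coefficientwise as $\nu\to\infty$;
\item $F\equiv I-tA \pmod{t^K}$.
\end{enumerate}
\end{proposition}

\begin{proof}
List as $Y_1,\dots,Y_{n^2-1}$ the matrices
\[
e_ie_j^T\quad(i\neq j),\qquad\quad (e_i+e_n)(e_i-e_n)^T\quad(i<n).
\]
Each has the form $uv$ with $u,v$ integral and $vu=0$. A matrix $X$ over
$\rr$ of trace zero can be written as $\sum_sc_sY_s$, where the $c_s$ are
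fixed integer linear combinations of the entries of $X$: match the
diagonal using the second family, then the other entries using the first.
For $k\geq1$ put
\begin{equation}\label{ek}
E_k(X)=\prod_s\,(I+c_st^kY_s)\ \equiv\ I+t^kX \pmod{t^{k+1}} .
\end{equation}
This matrix has determinant $1$ and degree at most $kn^2$, and it tends
to $I$ as $X\to0$. By Lemma \ref{rowlemma}, if $X=X^{(\nu)}$ has trace
zero and tends to $0$, then replacing $F$ by $E_k(X)F$ preserves (1), (2)
and the boundedness of degrees.

We induct on $K$. For $K=1$, take $F=I-tB_\nu$. Given $F$ for $K=k$,
define $X$ over $\rr$ by
\[
F\ \equiv\ I-tA-t^kX\ \equiv\ (I-t^kX)(I-tA)\pmod{t^{k+1}} .
\]
Then $X\to0$ by (2). Taking determinants and using (1), we find
$\tr X=0$. By \eqref{ek}, $E_k(X)F\equiv I-tA\pmod{t^{k+1}}$, so these
matrices serve for $K=k+1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{example}
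The way ($*$) absorbs a negative error is visible already for $n=1$,
$A=(1)$ and $F=1-t+\epsilon t^2$. Here
\[
M=\begin{pmatrix}1&1\\-\epsilon&0\end{pmatrix},\qquad
C=\begin{pmatrix}1-a&1\\a(1-a)-\epsilon&a\end{pmatrix},
\]
and $C$ is positive once $\epsilon<a(1-a)$.
\end{example}

\section{Consequences for the Generalized Spectral Conjecture}
\label{gscsect}

With some further work, the hypotheses of Theorem \ref{main} can be
weakened to a condition on the spectrum alone.

\begin{theorem}\label{strong}
Let $B$ be a square matrix over a dense subring $\rr$ of $\R$. If $B$ has
the nonzero spectrum of a primitive real matrix, then $B$ is SSE over
$\rr$ to a primitive matrix.
\end{theorem}

Together with Theorem \ref{bh}, this proves Conjecture \ref{gsc} in its
strong form, and in particular the Spectral Conjecture for dense
subrings. Theorem \ref{strong} follows at once from the next two
propositions. The second extends \cite[Proposition 4.1]{BS16}, which
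treats matrices of positive trace.

\begin{proposition}\label{real}
Let $A$ and $B$ be real square matrices with the same nonzero spectrum.
If $A$ is primitive, then $B$ is SSE over $\R$ to a primitive matrix.
\end{proposition}

\begin{proof}
Replacing $A$ by $W\otimes A$ as in Lemma \ref{approx}, and $B$ by
$B\oplus0$, we may assume that both are $n\times n$ with $n\geq2$. Let
$\lambda$ be the Perron eigenvalue. It is simple, so after conjugating
$B$ we have a single invertible $U$ with
\[
U^{-1}AU=(\lambda)\oplus A_0,\qquad U^{-1}BU=(\lambda)\oplus B_0 .
\]
Let $g=\det(I-tB_0)$ and $H=(I-tA)(I-tB)^{-1}$. The factor $1-\lambda t$
cancels, so $H$ has entries in $\R[t,1/g]$. Also $\det H=1$. The ring
$\R[t,1/g]$ is Euclidean, being a localization of $\R[t]$, and so $H$ is
a product of elementary matrices over it.

Choose $0<a<1$ such that $a\lambda$ exceeds the spectral radius of $B_0$.
For a matrix power series $P=\sum_kP_kt^k$, put
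\[
|P|=\sum_k\|P_k\|\,(a\lambda)^{-k},
\]
where $\|\cdot\|$ is the operator norm. This norm is submultiplicative.
It is finite for matrices over $\R[t,1/g]$, since $g$ has no zero in the
disc $|t|\leq1/(a\lambda)$.

For $\nu\geq1$, truncate the Taylor series of each elementary factor of
$H$ after degree $\nu$, and call the new product $H_\nu$. Then
$H_\nu\equiv H\pmod{t^\nu}$ and $|H_\nu-H|\to0$. Hence the polynomial
matrix $F=H_\nu(I-tB)$ satisfies
\[
F=I-tA-P,\qquad P\equiv0\pmod{t^\nu},\qquad |P|\to0 .
\]
Write $H_\nu$ as a product of factors $I+ct^ke_ie_j^T$, with $i\neq j$
and $k\geq0$. Move the factors with $k=0$ to the right, conjugating the
others as they are passed. The moved factors have product
$H_\nu(0)=I$, and the conjugated factors have the form required in Lemma
\ref{rowlemma}. Thus $F^\sharp$ is SSE over $\R$ to $B$.

With $D=aA$, the recursion \eqref{recursion} gives
\[
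Q_k=(1-a)a^{k-1}A^k+\sum_{j=1}^k(aA)^{k-j}P_j .
\]
By Perron's theorem, $\lambda^{-k}A^k$ converges to a positive matrix. So
there are $\gamma,\delta>0$ and $K\geq2$ such that
$\|A^k\|\leq\gamma\lambda^k$ for $k\geq0$, and all entries of $A^k$ are
at least $\delta\lambda^k$ for $k\geq K$. Take $\nu\geq K$ so large that
$\gamma|P|<(1-a)\delta$. For $k<K$ the sum over $j$ vanishes. For
$k\geq K$ its norm is at most $\gamma|P|(a\lambda)^k$, while each entry
of the first term is at least $(1-a)\delta(a\lambda)^k$, and so $Q_k>0$.
Now ($*$) applies, with $d=\max(K,\deg F)$.
\end{proof}

\begin{proposition}\label{descent}
Let $B$ be a square matrix over a dense subring $\rr$ of $\R$. If $B$ is
SE over $\R$ to a primitive real matrix, then $B$ is SSE over $\rr$ to a
primitive matrix.
\end{proposition}

\begin{proof}
Take matrices $B_\nu$ from Lemma \ref{approx}, and call their primitive
limit $A$. Since $A$ need not be over $\rr$, we aim to match only its
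zero patterns. Call a matrix {\it $k$-admissible} if it is zero in every
entry where $A^k$ is zero. As $A\geq0$, the product of a $j$-admissible
matrix and a $k$-admissible matrix is $(j+k)$-admissible. We claim that
the conclusion of Proposition \ref{clearing} holds with (3) replaced by
\begin{itemize}
\item[($3'$)] $F_j$ is $j$-admissible for $1\leq j<K$.
\end{itemize}

The induction again starts from $I-tB_\nu$. Given $F$ for $K=k$, let $X$
agree with $F_k$ where $A^k$ is zero, and let $X$ be zero elsewhere. Then
$X$ is over $\rr$, $X\to0$, and $F_k-X$ is $k$-admissible. If
$A^k(i,i)>0$ for some $i$, reset $X(i,i)$ so that $\tr X=0$; the three
properties just listed persist. Otherwise every $k$-admissible matrix has
trace zero, and $\tr X=\tr F_k$. In this case, take formal logarithms in
$\det F=\det(I-tA)$ to get
\[
\sum_{m\geq1}\frac1m\tr\Big[\Big(\sum_jF_jt^j\Big)^m\Big]
=\sum_{m\geq1}\frac{t^m}m\tr(A^m).
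\]
The coefficient of $t^k$ on the right is zero. On the left it is
$\tr F_k$ plus a combination of traces of $k$-admissible products of
$F_1,\dots,F_{k-1}$. So here too $\tr X=0$. In either case, replace $F$
by $E_k(X)F$. This leaves $F_1,\dots,F_{k-1}$ unchanged and turns $F_k$
into $F_k-X$, which proves the claim.

Apply the claim with $K\geq2$ such that $A^k>0$ for all $k\geq K$, and
let $d\geq K$ bound the degrees. Choose $D$ over $\rr$ which is zero
where $A$ is zero, and satisfies $0<D(i,j)<A(i,j)$ elsewhere. Every $F_k$
is now $k$-admissible, so by \eqref{recursion} every $Q_k$ is
$k$-admissible. Moreover $Q_k\to D^{k-1}(A-D)$, and this limit is
positive wherever $A^k$ is. Hence for large $\nu$ and $1\leq k\leq d$,
the matrix $Q_k$ is nonnegative with the same zero pattern as $A^k$, and
($*$) applies.
\end{proof}

These arguments give no explicit bound on the size of the primitive
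matrix. They also depend on density, and so do not reach the Generalized
Spectral Conjecture over $\Z$.

\end{document}
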